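\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyl}{\gamma^{\mathrm{cyl}}}
\newcommand{\tor}{\gamma^{\mathrm{tor}}}

\begin{document}

\title{Connected domination in cylinders and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{connected domination number} of a graph is the least size of a vertex set that induces a connected subgraph and meets every closed neighborhood. Goto and Kobayashi found this number for the $m\times n$ grid. We determine when their formula remains valid after the grid is wrapped into a cylinder or a torus. For $m,n\ge4$, it is exact for the cylinder $C_m\square P_n$ if $3\mid m$ or $n\not\equiv1\pmod 3$, and it is correct to within one for the torus $C_m\square C_n$ if $3\mid mn$. In every other residue class it is too large by $\Theta(\min\{m,n\})$ for large $m$ and $n$.
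\end{abstract}

\section{Introduction}

A set $D$ of vertices \emph{dominates} a graph if each vertex belongs to $D$ or has a neighbor in $D$. If $D$ also induces a connected subgraph, it is a \emph{connected dominating set} (\emph{CDS}). The least size of a CDS is the \emph{connected domination number}. The inner vertices of a spanning tree form a CDS, so finding this number amounts to maximizing the number of leaves of a spanning tree, an NP-hard problem~\cite{GJ}. This paper treats the two graphs obtained from a grid by joining opposite sides, the cylinder and the torus.

\medskip\noindent
\textbf{Previous Results and Our Results.}
For the $m\times n$ grid, Fujie~\cite{F} gave a general construction and a lower bound of $mn/3$. Li and Toulouse~\cite{LT} solved grids with at most four rows or with six rows. Srinivasan and Narayanaswamy~\cite{SN} added a linear term to the lower bound. Goto and Kobayashi~\cite{GK} then showed that for $m,n\ge4$ the connected domination number of the grid is
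\begin{equation}\label{eq:GK}
\gamma_{m,n}=
\begin{cases}
(mn+\min\{m,n\})/3 & 3\mid m,\ 3\mid n,\\
(mn+m)/3 & 3\mid m,\ 3\nmid n,\\
(mn+n)/3 & 3\nmid m,\ 3\mid n,\\
\lceil (mn+m+n)/3\rceil-1 & 3\nmid mn.
\end{cases}
\end{equation}
Let $\cyl_{m,n}$ and $\tor_{m,n}$ be the connected domination numbers of $C_m\square P_n$ and $C_m\square C_n$. Counting degrees and adding edges give
\begin{equation}\label{eq:easy}
(mn-2)/3\le\tor_{m,n}\le\cyl_{m,n}\le\gamma_{m,n}.
\end{equation}
We know of no sharper general bounds for these graphs. We prove the following two theorems.

\begin{THM}\label{thm:cyl}
Let $m,n\ge4$.
\begin{itemize}
\item[(i)] If $3\mid m$ or $n\not\equiv1\pmod3$, then $\cyl_{m,n}=\gamma_{m,n}$.
\item[(ii)] In all other cases,
\[
\min\Big\{\frac m{24},\frac n9\Big\}-6\ \le\ \gamma_{m,n}-\cyl_{m,n}\ \le\ \min\Big\{\frac m6,\frac n9\Big\}+2 .
\]
In particular, $\cyl_{m,n}=(mn+m)/3+2n/9+O(1)$ when $m\ge 8n/3$.
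\end{itemize}
\end{THM}

\begin{THM}\label{thm:tor}
Let $m\ge n\ge4$.
\begin{itemize}
\item[(i)] If $3\mid mn$, then $\gamma_{m,n}-1\le\tor_{m,n}\le\gamma_{m,n}$.
\item[(ii)] If $3\nmid mn$, then $n/24-6\le\gamma_{m,n}-\tor_{m,n}\le n/3+1$.
\item[(iii)] If $n\equiv2\pmod3$ and $m\ge2n$, then $m(n+1)/3-1\le\tor_{m,n}\le m(n+1)/3$. The lower value is attained when $n$ is odd.
\end{itemize}
\end{THM}

From~\cite{GK} we use only the explicit constructions, that is, the fact that the grid has a CDS of size~\eqref{eq:GK}. Since either side of a grid can be wrapped, Theorem~\ref{thm:cyl}(i) strengthens the lower bound of~\cite{GK} for every grid except those with $m\equiv n\equiv1\pmod3$. Part~(ii) shows that this strengthening is false for all large grids of the excepted class.

We do not obtain an exact formula in every case. The linear term remains open in Theorem~\ref{thm:cyl}(ii) for $m<8n/3$, and in Theorem~\ref{thm:tor}(ii) outside the range of~(iii). In the other cases that are not exact, only an additive constant is undetermined.

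\medskip\noindent
\textbf{Our Ideas.}
The proof in~\cite{GK} rearranges a minimum CDS starting from a corner, and our graphs have no corner. Instead we add to $|D|$ the Euler characteristic of $D$, which is at most one for a CDS and can be computed row by row~(cf.~\cite{Gray}). The sum is governed by two inequalities about four consecutive rows. The first gives most of the exact values. The second is needed when $n\equiv1\pmod 3$. Both count vertices that are dominated more than once, in the spirit of the loss function of~\cite{GPRT}. That function was combined with a count of bends and branchings in~\cite{SN}. The upper bounds come from sets whose horizontal paths repeatedly move from one row to another.

\medskip\noindent
\textbf{Related Results.}
The ordinary domination number of large grids was found by Gon\c{c}alves et al.~\cite{GPRT}. For cylinders it is known only in some residue classes or when one side is short~\cite{MMPT}, and formulas for narrow tori appear in~\cite{PZ}. Griggs~\cite{Gr} studied connected domination in hypercubes.

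\section{Notation and Definitions}

Throughout, $m,n\ge4$, and congruences without a modulus are modulo $3$. The cylinder has vertex set $\Z_m\times\{1,\dots,n\}$ and the torus has vertex set $\Z_m\times\Z_n$. The vertex $(x,j)$ lies in \emph{column} $x$ and \emph{row} $j$. An \emph{arc} of the cycle $\Z_m$ is a set $[a,b]=\{a,a+1,\dots,b\}$. For $X\subseteq\Z_m$, let $e(X)$ be the number of edges of this cycle inside $X$, and put
\[
\rho(X)=|X|-e(X),\qquad s(X)=|X|+\rho(X).
\]
Exactly $2\rho(X)$ edges leave $X$. If $X\ne\Z_m$, then $\rho(X)$ is the number of maximal arcs of $X$.

For a vertex set $D$, let $D_j=\{x:(x,j)\in D\}$. On the cylinder, $D_0=D_{n+1}=\emptyset$. \emph{Cut $j$} lies between rows $j$ and $j+1$. It is \emph{crossed} if $D_j\cap D_{j+1}\neq\emptyset$. It is \emph{periodic} if $3\mid m$ and $D_j=D_{j+1}$ is a residue class modulo $3$.

Let $E(D)$ and $F(D)$ count the edges and the unit squares all of whose vertices are in $D$. Define
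\[
\chi(D)=|D|-E(D)+F(D),\qquad \mu(D)=|D|+\chi(D).
\]
Counting by rows gives $\chi(D)=\sum_j\rho(D_j)-\sum_j\rho(D_j\cap D_{j+1})$. Hence
\begin{equation}\label{eq:y}
\mu(D)=\sum_j y_j,\qquad\text{where } y_j=\tfrac12\big(s(D_j)+s(D_{j+1})\big)-\rho(D_j\cap D_{j+1}).
\end{equation}
Here $0\le j\le n$ on the cylinder and $j\in\Z_n$ on the torus.

\section{Upper Bounds}

\begin{LMA}\label{lem:U1}
Let $n=3k+1$, $2\le t\le k$ and $m\ge8t$. Then $\cyl_{m,n}\le km+k+\frac{2m}3-\frac t3+5$.
\end{LMA}

\begin{proof}
First let $k=t$. Put $\sigma_i=(-1)^i$. For $0\le i\le t-1$, place the set $Q_i=[-4i,4i]$ in row $3i+3$ and a set $P_i$ in row $3i+2$, where
\[
P_0=\Z_m,\qquad P_i=\sigma_i\,[4i,\,m-4i-3]\quad(1\le i\le t-2),\qquad P_{t-1}=[4t-4,\,m-4t+4].
\]
For $0\le i\le t-2$, add three vertical paths:
\begin{itemize}
\item a \emph{bridge} in column $\sigma_i(4i+2)$, rows $3i+3,3i+4,3i+5$;
\item a \emph{lower stub} in column $\sigma_i(4i+5)$, rows $3i+3,3i+4$;
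\item an \emph{upper stub} in column $-\sigma_i(4i+2)$, rows $3i+4,3i+5$.
\end{itemize}
Finally, dominate the path $[4t-3,m-4t+3]$ in row $n$ by $\lceil(m-8t+7)/3\rceil$ of its vertices, and add the vertex below each of them.

The set is connected. Indeed, $P_i$ and $Q_i$ are adjacent in column $4i\sigma_i$, and the bridge joins $P_i$ to $Q_{i+1}$. The two stubs touch $P_i$ and $Q_{i+1}$ respectively, and the last pairs touch $P_{t-1}$.

Rows $1$ and $n$ are dominated. For $0\le i\le t-2$, consider row $3i+4$ in the coordinate $\sigma_i x$. The set $Q_i$ dominates $[-4i,4i]$, and $P_{i+1}$ dominates $[4i+7,m-4i-4]$. The three vertical paths dominate $[4i+1,4i+6]$ and $[-4i-3,-4i-1]$.

In rows $3i+2$ and $3i+3$, the set $P_i\cup Q_i$ meets every column, except for $-\sigma_i(4i+1)$ and $-\sigma_i(4i+2)$ when $1\le i\le t-2$. Two of the four vertices there are adjacent to ends of $P_i$ and $Q_i$. The vertex $(-\sigma_i(4i+1),3i+2)$ is dominated by the lower stub with index $i-1$. The vertex $(-\sigma_i(4i+2),3i+3)$ is dominated by the upper stub with index $i$.

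The size of the set is
\[
(m+1)+(t-2)(m-1)+(m+2)+7(t-1)+2\Big\lceil\frac{m-8t+7}3\Big\rceil\le tm+\frac{2m}3+\frac{2t}3+4 .
\]

If $k>t$, put this set in the top $3t+1$ rows. In the lower $3(k-t)$ rows use the comb of~\cite{F,GK}: all of column $2$, together with columns $3,\dots,m$ of rows $2,5,8,\dots$. The comb has $(m+1)(k-t)$ vertices, and one more vertex in column $2$ joins it to $P_0$.
\end{proof}

\begin{LMA}\label{lem:U2}
Let $n=3k+2$.
\begin{itemize}
\item[(i)] If $m\ge2n$, then $\tor_{m,n}\le m(k+1)$, and $\tor_{m,n}\le m(k+1)-1$ for odd $n$.
\item[(ii)] If $m\ge n$, then $\tor_{m,n}\le m(k+1)+2\lceil k/3\rceil-1$.
\end{itemize}
\end{LMA}

\begin{proof}
We describe the sets column by column. For $p\in\Z_n$, let $S(p)=\{p,p+3,\dots,p+3k\}$. This set dominates its column, and $S(p+3)=(S(p)\setminus\{p\})\cup\{p+1\}$. The set $S(p)\setminus\{p\}$ dominates all of its column except $p$ and $p+1$.

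(i) For $0\le i<n$, put $S(3i)$ and the \emph{connector} $3i-1$ in column $2i$, and put $S(3i)\setminus\{3i\}$ in column $2i+1$. Put $S(0)$ in each remaining column. This uses $m(k+1)$ vertices, and the set dominates even without the connectors.

Apart from the connectors, the vertices in row $y$ form a single path $H_y$. The connector in column $2i$ joins $H_{3i-2}$ to $H_{3i}$, and $3i$ runs through $\Z_n$. For odd $n$ the paths are therefore joined in one cycle, and we delete one connector. For even $n$ they are joined in two cycles, and we delete one connector from each. A dominating set with two components can be made connected by adding at most two vertices.

(ii) Fill columns $0,\dots,2k+1$ as in (i), but omit the connector in column $0$. For $0\le i<k$, put
\[
\{0,3,\dots,3i\}\cup\{3i+1,3i+4,\dots,3k-2\}
\]
in column $2k+2+i$, and also put $3k$ and $3k+1$ there if $3\mid i$. Put $S(0)$ in each remaining column. The size is as stated.

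The displayed set dominates all of its column except row $3k$. The added pairs, and the copy of $S(0)$ that follows column $3k+1$, dominate those vertices and also $(2k+1,3k+1)$. The other columns are dominated as in (i).

Leaving aside the connectors and the added pairs, each of the rows $0,1,3,4,\dots,3k-2,3k$ contains a single path $H_y$. Column $2k+2+i$ joins $H_{3i}$ to $H_{3i+1}$, and the connector in column $2i+2$ joins $H_{3i+1}$ to $H_{3i+3}$. The added pairs touch $H_0$. So the set is connected.
\end{proof}

For example, (ii) gives $\tor_{8,8}\le25$, whereas $\gamma_{8,8}=26$.

\section{Lower Bounds}

\subsection{Windows}

A \emph{window} is a quadruple $(X_0,X_1,X_2,X_3)$ of subsets of $\Z_m$, placed in four consecutive rows numbered $0,1,2,3$, that dominates rows $1$ and $2$. Put
\[
r_i=\rho(X_i),\qquad c_i=\rho(X_i\cap X_{i+1}),\qquad f_i=e(X_i\cap X_{i+1}),
\]
and define
\begin{align*}
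A&=s(X_0)+2s(X_1)+2s(X_2)+s(X_3)-2(c_0+c_1+c_2)-2m,\\
B&=\tfrac12\big(3A+e(X_0)-e(X_3)\big).
\end{align*}
A dominating set $D$ has the window $(D_{j-1},D_j,D_{j+1},D_{j+2})$ at cut $j$. We write $A_j$ and $B_j$ for its values. Then
\begin{equation}\label{eq:Ay}
y_{j-1}+y_j+y_{j+1}=m+A_j/2 .
\end{equation}

We now express $A$ and $B$ by local terms. Let $U_0=X_0\setminus X_1$ and $U_3=X_3\setminus X_2$, and put $u_i=\rho(U_i)$. Among the edges of the cycle $\Z_m$, let
\begin{itemize}
\item $w_0$ count those joining $U_0$ to $X_0\cap X_1$,
\item $w_3$ count those joining $U_3$ to $X_3\cap X_2$, and
\item $\eta=2u_3-w_3$ count those joining $U_3$ to $\Z_m\setminus X_3$.
\end{itemize}
Let $N(x)=\{x-1,x+1\}$, and let $\mathbf 1_X$ be the indicator of $X$. For $x\notin X_1$, set
\[
\xi_1(x)=
\begin{cases}
\mathbf 1_{X_2}(x)+|N(x)\cap(X_1\setminus X_0)| & x\in X_0,\\
\mathbf 1_{X_2}(x)+|N(x)\cap X_1|-1 & x\notin X_0.
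\end{cases}
\]
This is the number of neighbors that dominate $(x,1)$, minus one, minus the number of edges at $x$ counted by $w_0$. It is nonnegative because $(x,1)$ is dominated. Define $\xi_2(x)$ for $x\notin X_2$ by reversing the order of the four rows, and put $\Xi_i=\sum_{x\notin X_i}\xi_i(x)$.

\begin{LMA}\label{lem:id}
Every window satisfies
\begin{align}
A&=u_0+u_3+\Xi_1+\Xi_2+f_0+2f_1+f_2,\label{eq:A}\\
B&=u_0+w_0+\eta+2\Xi_1+\Xi_2+(r_2-r_1)+2f_0+3f_1+f_2.\label{eq:B}
\end{align}
In particular, $A\ge0$ and $B$ is an integer.
\end{LMA}

\begin{proof}
Put $v_i=|X_i\cap X_{i+1}|=c_i+f_i$. Count how often the vertices of rows $1$ and $2$ outside the set are dominated, and split $X_0$ and $X_3$ into their two parts. This gives
\begin{align*}
\Xi_1+w_0&=|X_0|+|X_1|+|X_2|+2r_1-v_0-v_1-m, & u_0-w_0&=r_0-c_0,\\
\Xi_2+w_3&=|X_1|+|X_2|+|X_3|+2r_2-v_1-v_2-m, & u_3-w_3&=r_3-c_2.
\end{align*}
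The sum of the four equations is~\eqref{eq:A}. Their sum with the first and the last counted twice is~\eqref{eq:B}.
\end{proof}

\subsection{Overview of the Lower Bound Proof}

For $v\notin D$, let $d(v)$ be the number of its neighbors in $D$. Let $q(v)$ be the number of unit squares containing $v$ whose other three vertices are in $D$. Call $D$ \emph{saturated} if $d(v)\le q(v)+1$ for all $v\notin D$. The lower bounds rest on three lemmas, proved in Sections~\ref{sec:euler}, \ref{sec:A} and~\ref{sec:B} respectively.

\begin{LMA}\label{lem:euler}
(i) A connected set $D$ in the cylinder or the torus, other than the whole torus, has $\chi(D)\le1$. If it contains a whole row, then $\chi(D)\le0$.

(ii) The cylinder has a saturated CDS $D$ that meets rows $1$ and $n$ and satisfies $\mu(D)\le\cyl_{m,n}+1$.
\end{LMA}

\begin{LMA}\label{lem:A}
If cut $j$ of a dominating set is crossed and not periodic, then $A_j\ge2$.
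\end{LMA}

\begin{LMA}\label{lem:B}
Let $n=3k+1$, and let $D$ be a saturated dominating set of the cylinder. If cuts $1,\dots,n-1$ are crossed and not periodic, then $\sum_{i=1}^kB_{3i-2}\ge\max\{k,2k-2\}$.
\end{LMA}

We also use \emph{row insertion}. At a periodic cut $j$ we may insert a new row that is a copy of $D_j$. This turns a CDS into a CDS of the graph with one more row. It increases $|D|$ by $m/3$ and does not change $\chi(D)$.

\begin{LMA}\label{lem:lowcyl}
If $3\mid m$ or $n\not\equiv1$, then $\cyl_{m,n}\ge\gamma_{m,n}$. If $3\nmid m$ and $n=3k+1$, then
\[
\cyl_{m,n}\ge km+\max\Big\{k+\frac m2-1,\ \frac{2m+2k-5}3\Big\}.
\]
\end{LMA}

\begin{proof}
Take $D$ as in Lemma~\ref{lem:euler}(ii). It suffices to bound $\mu=\mu(D)$ from below. Cuts $1,\dots,n-1$ are crossed, because $D$ is connected and meets rows $1$ and $n$. In each case we group the terms of~\eqref{eq:y} in threes by~\eqref{eq:Ay}, using the cuts $j\equiv1$.

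\smallskip\noindent
\textbf{Case 1 ($n\equiv2$).} Here $\mu=\sum_{j=1,4,\dots,n-1}(m+A_j/2)$. If $3\nmid m$, Lemma~\ref{lem:A} gives $\mu\ge(m+1)(n+1)/3=\gamma_{m,n}+1$.

Let $3\mid m$, and suppose that all these $A_j$ vanish. Then these cuts are periodic, and~\eqref{eq:A} gives $D_{j-1},D_{j+2}\subseteq D_j$. So $D$ contains no horizontal edge, although $|D_1|=m/3\ge2$. This contradicts connectivity. Since $\mu$ is an integer,
\begin{equation}\label{eq:div}
\mu\ge m(n+1)/3+1 .
\end{equation}
This argument did not use saturation.

\smallskip\noindent
\textbf{Case 2 ($n\not\equiv2$, some cut is periodic).} Then $3\mid m$. Insert one or two rows to reach Case~1. Each insertion raises both sides of~\eqref{eq:div} by $m/3$, so~\eqref{eq:div} holds for $D$ itself. Thus $\mu\ge\gamma_{m,n}+1$.

\smallskip\noindent
\textbf{Case 3 ($n\equiv0$, no cut is periodic).} The cuts $1,4,\dots,n-2$ account for all terms except $y_n=s(D_n)/2\ge1$. Hence $\mu\ge n(m+1)/3+1\ge\gamma_{m,n}+1$.

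\smallskip\noindent
\textbf{Case 4 ($n=3k+1$, no cut is periodic).} With $z=y_{n-1}+y_n$ we have
\[
\mu=km+\tfrac12\sum_{i=1}^kA_{3i-2}+z .
\]
The auxiliary window $(D_{n-1},D_n,\emptyset,\Z_m)$ has
\[
A=2z-m,\qquad B=3z+\tfrac12e(D_{n-1})-2m .
\]
Both values are nonnegative by Lemma~\ref{lem:id}, since in this window $\Xi_2=|D_n|\ge r_1$. The bound $A\ge0$ and Lemma~\ref{lem:A} give $\mu\ge km+k+m/2$.

Next, $\frac32A_{3i-2}=B_{3i-2}+\frac12\big(e(D_{3i})-e(D_{3i-3})\big)$, and the last terms telescope. Together with $B\ge0$, this gives
\[
3\mu=3km+\sum_{i=1}^kB_{3i-2}+\tfrac12e(D_{n-1})+3z\ \ge\ m(n+1)+\sum_{i=1}^kB_{3i-2}.
\]
Now apply Lemma~\ref{lem:B}. If $3\mid m$, the sum is positive, which yields~\eqref{eq:div}. If $3\nmid m$, the bound $2k-2$ yields the second term of the maximum.
\end{proof}

\begin{LMA}\label{lem:lowtor}
A CDS $D$ of the torus with no periodic cut has $3|D|\ge mn+n-5$. Consequently, if $3\nmid n$, every CDS has $3|D|\ge mn+m-5$.
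\end{LMA}

\begin{proof}
We may assume that $D$ is not the whole torus. Summing~\eqref{eq:Ay} over $\Z_n$ gives $3\mu(D)=mn+\frac12\sum_jA_j$. If $g$ cuts are not crossed, Lemmas~\ref{lem:id} and~\ref{lem:A} give $3|D|\ge mn+n-g-3\chi(D)$.

The uncrossed cuts divide the rows into bands, and $D$ lies in one band. At most two consecutive rows can miss $D$, so $g\le3$. If $g=3$, two consecutive rows miss $D$, and the rows next to them lie entirely in $D$. By Lemma~\ref{lem:euler}(i), $g+3\chi(D)\le5$ in all cases. The last statement follows by exchanging rows and columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
Part (i) follows from~\eqref{eq:easy} and Lemma~\ref{lem:lowcyl}. In part (ii) we have $n=3k+1$ and
\[
km+k+\frac{2m-2}3\le\gamma_{m,n}\le km+k+\frac{2m-1}3 .
\]
Put $\delta=\gamma_{m,n}-\cyl_{m,n}$. Lemma~\ref{lem:lowcyl} gives $\delta\le\min\{(m+4)/6,(k+4)/3\}$.

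Let $t=\min\{k,\lfloor m/8\rfloor\}$, so that $t\ge\min\{n/3,m/8\}-1$. We have $\delta\ge(t-17)/3$, by Lemma~\ref{lem:U1} if $t\ge2$ and by~\eqref{eq:easy} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
(i) The statement is symmetric in $m$ and $n$, so we drop the assumption $m\ge n$ and assume $3\mid m$. Let $D$ be a CDS. If $3\nmid n$, then $3|D|\ge mn+m-5$ by Lemma~\ref{lem:lowtor}. If $3\mid n$ and some cut is periodic, the same bound follows by inserting one row and applying that lemma. If $3\mid n$ and no cut is periodic, then $3|D|\ge mn+n-5$. In each case $|D|\ge\gamma_{m,n}-5/3$, and $|D|$ is an integer.

(ii) The upper bound follows from Lemma~\ref{lem:lowtor} and $3\gamma_{m,n}\le mn+m+n-2$. For $n\equiv1$, the lower bound follows from Theorem~\ref{thm:cyl}(ii). For $n=3k+2$, we have $\gamma_{m,n}=m(k+1)+k$, and Lemma~\ref{lem:U2}(ii) shows that the difference is at least $(k-1)/3=(n-5)/9$.

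(iii) Combine Lemmas~\ref{lem:U2}(i) and~\ref{lem:lowtor}.
\end{proof}

\subsection{Saturation}\label{sec:euler}

\begin{proof}[Proof of Lemma~\ref{lem:euler}]
(i) The binary cycle space of the graph induced by $D$ has dimension $E(D)-|D|+1$. A nonempty set of unit squares has nonzero boundary unless it consists of all squares of the torus. So the $F(D)$ squares in $D$ are independent, and $\chi(D)\le1$. A row uses an odd number of edges between columns $0$ and $1$, while every square uses an even number. Hence a row is independent of the squares.

(ii) Start with a minimum CDS $D$. If it misses row $1$, it contains row $2$. If it misses row $n$, it contains row $n-1$.

Suppose that it misses both. The sum of rows $2$ and $n-1$ is the boundary of only one set of squares, namely all those between them. These squares do not all lie in $D$, because $m(n-2)>\gamma_{m,n}$. So both rows and the squares in $D$ are independent, and $\chi(D)\le-1$.

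Together with (i), this shows that $\chi(D)\le1-b$, where $b$ is the number of boundary rows missed by $D$.

Adding a vertex $v$ changes $\mu$ by $2-d(v)+q(v)$. Add one vertex in each missed boundary row. This raises $\mu$ by $b$, so now $\mu\le\cyl_{m,n}+1$. Then repeatedly add a vertex with $d(v)\ge q(v)+2$, as long as one exists. The set remains a CDS, and $\mu$ does not increase.
\end{proof}

Saturation has two consequences for every $v\notin D$.
\begin{itemize}
\item[(S1)] If $d(v)=2$, its two neighbors in $D$ are not opposite to each other.
\item[(S2)] If $d(v)\le3$, every unit square that contains $v$ and two of its neighbors in $D$ has its fourth vertex in $D$.
\end{itemize}

\subsection{The First Window Inequality}\label{sec:A}

A column $x$ of a window is \emph{full} if $x\in X_1\cap X_2$, and \emph{empty} if $x\notin X_1\cup X_2$. Otherwise it is \emph{mixed}, and it has \emph{type $i$} if $x\in X_i$, where $i\in\{1,2\}$.

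Suppose that a full column exists. A \emph{gap} $[a,b]$ runs from a full column $a$ to the next full column $b$, with $b=a+m$ if there is only one. It is \emph{perfect} if $b=a+3$ and both inner columns are empty. The cut is periodic exactly when all gaps are perfect.

The definition of $\xi_1$ gives the following two facts. Their mirror images hold for $\xi_2$ and $U_3$.
\begin{itemize}
\item[(F1)] If $x$ has type $2$, and $x\in X_0$ or $N(x)$ meets $X_1$, then $\xi_1(x)\ge1$.
\item[(F2)] If $x\notin X_1$ and $N(x)\subseteq X_1$, then either $\xi_1(x)=1+\mathbf 1_{X_2}(x)$, or $\xi_1(x)\ge\mathbf 1_{X_2}(x)$ and $\{x\}$ is a maximal arc of $U_0$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
Choose a gap $[a,b]$ that is not perfect. If $b=a+1$, then $f_1\ge1$ and we are done by~\eqref{eq:A}. Otherwise define the \emph{cost} of the gap as the sum of $\xi_1$ and $\xi_2$ over its inner columns, plus the number of maximal arcs of $U_0$ and of $U_3$ in it. By~\eqref{eq:A}, it suffices to show that the cost is at least $2$.

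If $b=a+2$, this follows from (F2) and its mirror image. Let $b\ge a+3$, and examine the left end of the gap.
\begin{itemize}
\item If $a+1$ is mixed, (F1) gives a unit of cost in column $a+1$.
\item If $a+1$ is empty and $a+2$ is mixed, (F2) gives a unit in column $a+1$.
\item If $a+1$ and $a+2$ are empty, then $a+3<b$, since the gap is not perfect. If $a+3$ is also empty, domination forces $a+2\in U_0\cap U_3$, and the cost is at least $2$. Otherwise we may assume that $a+3$ has type $1$, and domination forces $a+2\in U_3$. If $a+3\in X_3$, then (F1) gives $\xi_2(a+3)\ge1$, and again the cost is at least $2$. If $a+3\notin X_3$, a maximal arc of $U_3$ lies in $\{a+1,a+2\}$.
\end{itemize}
Unless we have finished, we have found a unit in column $a+1$, or a unit in the empty columns $a+1,a+2$ with $a+3$ mixed. The same argument applies at the right end. The two units lie in disjoint sets of columns, so the cost is at least $2$.
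\end{proof}

\subsection{The Second Window Inequality}\label{sec:B}

In this section $D$ is a saturated dominating set of the cylinder, and each window of $D$ under consideration has a full column. The only term of~\eqref{eq:B} that can be negative is $r_2-r_1$. We distribute it among the mixed columns.

A \emph{segment} is a maximal arc of mixed columns of one type. It has two \emph{ends} $(x,x')$, where $x$ is in the segment and $x'$ is the adjacent column outside it. An end is \emph{open} if $x'$ is empty, and \emph{closed} otherwise. Give each end a \emph{charge}:
\[
\begin{array}{c|ccc}
 & x'\text{ full} & x'\text{ mixed} & x'\text{ empty}\\\hline
x\text{ of type }1 & 1/2 & 0 & -1/2\\
x\text{ of type }2 & -1/2 & 0 & 1/2
\end{array}
\]
Since $2r_i$ edges leave $X_i$, the charges sum to $r_2-r_1$.

Consider an open end $(x,x')$ of type $1$, and let $x''$ be the column beyond $x'$. Exactly one of the following holds.
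\begin{itemize}
\item[(O1)] The column $x''$ has type $2$. We call the ends $(x,x')$ and $(x'',x')$ \emph{linked}. Their charges cancel.
\item[(O2)] We have $x''\in X_1$. Call an empty column with both neighbors in $X_1$ a \emph{pit}. By (S1) and (S2), a pit and both its neighbors lie in $X_0$. So $w_0$ counts the edge $xx'$. We move this unit to the charge of the end.
\item[(O3)] The column $x''$ is empty and $x\notin X_3$. Domination of $(x',2)$ forces $x'\in U_3$, so $\eta$ counts the edge $xx'$. We move this unit to the charge of the end.
\item[(O4)] The column $x''$ is empty and $x\in X_3$. By (S1) and (S2) at $(x,2)$, the other neighbor of $x$ is a full column.
\end{itemize}
A \emph{cluster} is the set of columns of a maximal chain of linked segments. The arc it spans contains no full column and no two consecutive empty columns. Its \emph{value} is the total charge of the ends of its segments, plus $\xi_2(x)$ for each of its columns of type $1$, plus $2\xi_1(x)$ for each of its columns of type $2$. If $\pi$ units were moved in (O2), then~\eqref{eq:B} gives
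\begin{equation}\label{eq:clusters}
B\ge u_0+(w_0-\pi)+2f_0+3f_1+\sum_{C}\operatorname{val}(C).
\end{equation}

\begin{LMA}\label{lem:cluster}
Every cluster has value at least $1$. A cluster that has at least two columns and is adjacent to a full column has value at least $2$. If there is a pit, then $B\ge3$.
\end{LMA}

\begin{proof}
A cluster has two outer ends, and the charges of its other ends cancel. An open outer end has charge $1/2$, except in case (O4). At a closed end $(x,x')$, (F1) shows that the $\xi$-term of $x$ is at least $1$ for type $1$ and at least $2$ for type $2$. The charge of this end plus that term is therefore at least $1$. It is at least $3/2$ if $x'$ is full or $x$ has type $2$.

If the cluster has at least two columns, then (O4) does not occur and the outer ends lie at different columns. Both claims about its value follow.

Suppose that the cluster is a single column. If both ends are open, (O4) does not occur and the value is at least $1$. Otherwise combine the $\xi$-term with a closed end, which gives at least $1$. The other end has negative charge only in case (O4) or for type $2$. That charge is $-1/2$, and in both situations the first end gives at least $3/2$.

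A pit gives $u_0\ge1$ and two edges counted by $w_0$. Each of these units remains in $w_0-\pi$ or is moved to a cluster, and they cannot go to the same cluster. Hence $B\ge3$.
\end{proof}

\begin{LMA}\label{lem:B1}
If the cut is not periodic, then $B\ge1$. If moreover $B=1$ and $e(X_0)\ge1$, there is an arc $[a,b]\subseteq X_3$ with $b\ge a+4$ such that
\begin{itemize}
\item[(a)] $X_2=\{b,b+3,\dots,a+m\}$, and
\item[(b)] for consecutive members $g,g+3$ of this list, either $[g,g+3]\subseteq X_3$ or $g+1,g+2\notin X_3$.
\end{itemize}
\end{LMA}

\begin{proof}
If there is a mixed column, then $B\ge1$ by~\eqref{eq:clusters}. Otherwise the inner columns of all gaps are empty. A gap with no inner column gives $f_1\ge1$, and a gap with one inner column gives a pit. In either case $B\ge3$. A gap with at least three inner columns contains an arc of $U_0$, by domination. Some gap is not perfect, so $B\ge1$.

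Let $B=1$ and $e(X_0)\ge1$. Then $f_0=0$, so $U_0\ne\emptyset$ and $u_0\ge1$. Hence $u_0=1$ and there is no mixed column. It follows that exactly one gap $[a,b]$ is not perfect, and that $b\ge a+4$. This gives (a).

Since $r_1=r_2$, equation~\eqref{eq:B} gives $\eta=0$. So a gap that has an inner column in $X_3$ lies entirely in $X_3$. This gives (b). It also gives $[a,b]\subseteq X_3$, because domination forces $a+2\in X_3$.
\end{proof}

\begin{LMA}\label{lem:B3}
Suppose that cuts $j$ and $j+3$ are crossed and that cut $j$ is not periodic. If $B_j=1$ and $e(D_{j-1})\ge1$, then $B_{j+3}\ge3$.
\end{LMA}

\begin{proof}
Work in the window at cut $j+3$, and put $X_{-1}=D_{j+1}$. Lemma~\ref{lem:B1} describes $X_{-1}$ and $X_0$, which take the places of $X_2$ and $X_3$ there.

Suppose that $B\le2$. Then there is no pit, and $f_1=0$. Since $e(X_0)\ge4$ and $f_0\le1$, we have $U_0\neq\emptyset$. So $u_0\ge1$, and~\eqref{eq:clusters} gives
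\begin{equation}\label{eq:budget}
f_0=0,\qquad w_0+\sum_C\operatorname{val}(C)\le1 .
\end{equation}
No $x\in X_1$ has $[x-1,x+1]\subseteq X_0$, for this would give $w_0\ge2$. In particular, $X_0\ne\Z_m$.

Let $I=[p,q]$ be the maximal arc of $X_0$ that contains $[a,b]$. Its inner columns are not in $X_1$. By Lemma~\ref{lem:B1}, we have $p,p-3\in X_{-1}$ and $p-1,p-2\notin X_{-1}\cup X_0$. The symmetric statement holds at $q$. The complement of $I$ has size congruent to $2$ modulo $3$.

\smallskip\noindent
\emph{Claim.} If $p\notin X_1$, then $p-1\notin X_1$, and one of the following holds:
\begin{itemize}
\item[($\alpha$)] $p-1$ or $p-2$ is mixed;
\item[($\beta$)] $p-2$ is full and $p-3$ is mixed.
\end{itemize}

If $p-1\in X_1$, then (S2) fails at $(p,1)$. So $p-1\notin X_1$. The vertex $(p-1,1)$ is dominated by $(p-1,2)$ or by $(p-2,1)$. Thus ($\alpha$) holds or $p-2$ is full.

In the latter case $p-3$ is not full, since $f_1=0$. Suppose that it is empty. Then $p-4\notin X_1$, since there is no pit. If $p-3\in X_0$, then (S2) fails at $(p-2,0)$. If $p-3\notin X_0$, then Lemma~\ref{lem:B1} gives $p-4,p-5\notin X_0$ and $p-4\notin X_{-1}$, so $(p-4,0)$ is not dominated. This proves the claim. The symmetric claim holds at $q$.

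\smallskip
If $p\in X_1$, then $w_0$ counts the edge between $p$ and $p+1$, and similarly at $q$. So each end of $I$ supplies either its own edge to $w_0$ or a mixed column. By~\eqref{eq:budget} and Lemma~\ref{lem:cluster}, we have $p,q\notin X_1$, and there is exactly one cluster $C$, whose value is $1$.

No column of $[p-1,q+1]$ is in $X_1$. By (S1) in row $1$, no column of $I$ is in $X_2$ either. So all columns of $I$ are empty, and the arc spanned by $C$ avoids $I$.

If ($\alpha$) held at both ends, this arc would cover the complement of $I$, except possibly $q+1$ and $p-1$. There would then be no full column. So we may assume that ($\beta$) holds at $p$.

Now $C$ is adjacent to a full column, so $C=\{p-3\}$ by Lemma~\ref{lem:cluster}. The mixed column supplied at $q$ is then also $p-3$. By the size of the complement of $I$, this column is $q+3$. Hence ($\beta$) holds at $q$ too, and both neighbors of $p-3$ are full and outside $X_0$.

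If $p-3$ has type $1$, then $\operatorname{val}(C)=1+\xi_2(p-3)\ge2$. If it has type $2$, then $\xi_1(p-3)\ge2$ and $\operatorname{val}(C)\ge3$. Both contradict~\eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Put $\beta_i=B_{3i-2}$ and $h_i=e(D_{3i})$. Lemma~\ref{lem:B1} gives $\beta_i\ge1$, which proves the bound $k$. Lemma~\ref{lem:A} gives
\begin{equation}\label{eq:beta}
2\beta_i\ge6+h_{i-1}-h_i .
\end{equation}
Consider an index $i$ with $1<i<k$ and $\beta_i=1$.
\begin{itemize}
\item If $h_{i-1}=0$, then $\beta_{i-1}\ge3$ by~\eqref{eq:beta}. We move one unit from $\beta_{i-1}$ to $\beta_i$.
\item If $h_{i-1}\ge1$, then $h_i\ge4$ by Lemma~\ref{lem:B1}, and $\beta_{i+1}\ge3$ by Lemma~\ref{lem:B3}. We move one unit from $\beta_{i+1}$ to $\beta_i$.
\end{itemize}
An index $l$ that gives away two units has $h_{l-1}\ge4$ and $h_l=0$, so $\beta_l\ge5$ by~\eqref{eq:beta}. After these moves every term is at least $2$, except possibly the first and the last, which are at least $1$. Therefore $\sum_i\beta_i\ge2k-2$.
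\end{proof}

\end{document}
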